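\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{When a Liquid is More Rigid than a Solid at All High Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pinned solid that is more rigid than its liquid at low frequencies is
known to be less rigid at some higher frequencies.
We determine at which frequencies this happens for materials damped by an
Ohmic environment.
The deciding quantity is static: the mean curvature of the pinning potential.
If it is larger in the solid, the liquid is more rigid at every frequency
outside a set of explicitly bounded total bandwidth.
The bound covers quantum and classical systems in passive stationary states,
with any translation-invariant interaction and any size, and its leading term
is optimal.
For classical equilibrium states with smooth forces, the exceptional set lies
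below an explicit frequency.
For particles with impenetrable cores and small impurities inserted in
equilibrium, we compute the curvature exactly in both phases.
The liquid is then more rigid at all high frequencies if the material
contracts on freezing, and the solid is if it expands.
We also obtain the exact high-frequency ratio of the two spectra for hard
spheres in a gas of point particles.
\end{abstract}

\maketitle

A conservation law can force two curves to cross without telling us anything
about what follows the crossing.
The rigidity of liquids and solids is such a case.
Hasegawa, Yuge and Shimizu (HYS) \cite{HYS} measured rigidity by how little a
pinned material dissipates under a uniform oscillating force.
They noted that the total weight of the dissipation spectrum is the same in
all phases.
Hence a solid that is more rigid than the liquid at low frequencies must be
less rigid at certain high frequencies.
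This argument, like those for crossing points of other spectra \cite{iso},
proves existence only.
Further sum rules constrain integrated weights and energy gaps
\cite{Hopfield,gap}, but they do not order two spectra at a given frequency.
The following questions thus remain.
Where does the reversal occur, and how large is it?
Above all,
{\em does the liquid stay more rigid as the frequency grows without bound?}

We answer them for materials that feel the same Ohmic friction in both phases.
We show that
{\em the phase in which the pinning potential has the smaller mean curvature
is the more rigid one at all frequencies, apart from a set of bounded
bandwidth}.
Nothing is assumed about the behavior at low frequencies.
For classical systems we confine the exceptions below an explicit threshold.
We then evaluate the curvature in an exactly solvable class of models, where
the answer to the last question depends only on the sign of the volume change
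on freezing.
Two further results dispense with the Ohmic assumption.
One concerns the hard-sphere model of HYS, and the other bounds the location of
the reversal for a general environment.

{\em Measure of rigidity.---}
Consider $N$ particles of mass $m$ driven by a weak force $f(t)$ along $x$.
Let $P$ be their total momentum along $x$.
The admittance $\Xi=\Xi'+i\Xi''$ is defined by
$\langle P\rangle_\omega/N=\Xi(\omega)f_\omega$, with time dependence
$e^{-i\omega t}$.
Following HYS, we call the phase with the smaller $\Xi'(\omega)$ the
{\em more rigid} one at frequency $\omega$.

The particles obey
\begin{equation}
m\ddot{\bm q}_j+m\gamma\dot{\bm q}_j
=-\nabla_j\Psi+f(t)\bm e_x+\bm\xi_j(t),
\label{eq:motion}
\end{equation}
where $\Psi=\Psi_{\rm int}+\sum_jU(\bm q_j)$.
The interaction $\Psi_{\rm int}$ is invariant under a common translation of
all particles and is otherwise arbitrary.
The smooth potential $U$ describes the pinning centers, and it may depend
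on $j$.
The environment supplies the friction $\gamma>0$ and the noise $\bm\xi_j$,
which has zero mean and is independent of $f$.
For quantum particles, Eq.~(\ref{eq:motion}) is the Heisenberg equation of the
independent-oscillator model \cite{CL,FLO}.

We assume that the undriven state is stationary and {\em passive}, so that a
weak cyclic perturbation cannot extract work from it.
Every Gibbs state is passive.
For amorphous solids this is the kind of assumption made by HYS, and we shall
apply it to a shaking of the pinning centers.

Two static averages will be needed,
\begin{align}
\Omega^2&=\frac1{Nm}\Big\langle\sum_j\partial_x^2U(\bm q_j)\Big\rangle,
\label{eq:Omega}\\
W^4&=\frac1{Nm^2}\Big\langle\sum_j|\nabla\partial_xU(\bm q_j)|^2\Big\rangle .
\label{eq:W}
\end{align}
We call $\Omega^2$ the {\em pinning curvature}.
Both averages involve only the one-particle density.
The brackets, and $\Xi$, may include an average over the positions of the
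pinning centers.
We set $k_{\rm B}=1$ and take $\omega>0$ unless stated otherwise.

{\em General properties of admittance.---}
HYS rely on (i) the continuity of $\Xi$, (ii) the positivity of $\Xi'$, and
(iii) the sum rule $\int_{-\infty}^\infty\Xi'd\omega/\pi=1$ \cite{SY}.
We add three more properties.

\noindent
(iv) Decomposition:
Put $z=-i\omega$ and continue to ${\rm Re}\,z>0$, writing
$\Xi(\omega)=\hat\Xi(-i\omega)$.
Without pinning, the admittance is $D=1/(z+\gamma)$.
Let $X(t)$ solve $m\ddot X+m\gamma\dot X=f$, so that $mzX=Df$, and substitute
$\bm q_j=\tilde{\bm q}_j+X\bm e_x$.
This is the change of frame behind the Kohn and harmonic-potential theorems
\cite{Kohn}.
It removes $f$ from Eq.~(\ref{eq:motion}) and leaves $\Psi_{\rm int}$
unchanged, while the pinning potential becomes $U(\tilde{\bm q}_j+X\bm e_x)$.
To first order, the $\tilde{\bm q}_j$ are therefore driven by the perturbation
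$-X(t)F$, where $F=-\sum_j\partial_xU(\tilde{\bm q}_j)$.

Let $NmK(t)$ be the response function of $dF/dt$ to this perturbation, and let
$h(z)$ be the Laplace transform of $K$.
An impulse $X=X_0\delta(t)$ shifts $\bm p_j$ by $X_0\nabla_jF$, in both quantum
and classical mechanics.
Hence $K(0+)=W^4$.
The work done in a cycle is $(Nm/2)\iint X(t)K(|t-t'|)X(t')\,dt\,dt'$, which is
nonnegative by passivity.
Bochner's theorem then gives
\begin{equation}
h(z)=\int\frac{\sigma(d\nu)}{z+i\nu},\qquad \int\sigma(d\nu)=W^4,
\label{eq:h}
\end{equation}
with an even positive measure $\sigma$.
Our general bounds need only $\int\sigma\le W^4$, which survives the Ohmic and
thermodynamic limits.

The total pinning force is $F-X\sum_j\partial_x^2U$ to first order, so its mean
changes by $Nm(h/z-\Omega^2)X$.
We now sum Eq.~(\ref{eq:motion}) over $j$.
The internal forces cancel, and we obtain
\begin{equation}
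\hat\Xi=D+D^2\Big(\frac{h}{z^2}-\frac{\Omega^2}{z}\Big).
\label{eq:dec}
\end{equation}
This is a damped version of the force--force formula for conductivity
\cite{Hopfield,GW}.
With $h(-i\omega)=h'+ih''$, its real part reads
\begin{equation}
\Xi'(\omega)=\frac{\gamma}{\gamma^2+\omega^2}
+\frac{2\gamma\Omega^2+r(\omega)}{(\gamma^2+\omega^2)^2},
\label{eq:real}
\end{equation}
where
\begin{equation}
r={\rm Re}\Big[\Big(1-\frac{i\gamma}{\omega}\Big)^{2}h\Big]
=\Big(1-\frac{\gamma^2}{\omega^2}\Big)h'+\frac{2\gamma}{\omega}h''.
\label{eq:r}
\end{equation}
All of the many-body dynamics is contained in $r$.
A formal expansion in $1/\omega$ would discard $r$, but such an expansion does
not control the real frequency axis.
The next two properties do.

\noindent
(v) Bounded bandwidth:
Let $|S|$ denote the total length, or {\em bandwidth}, of a set $S$ of positive
frequencies.
For every $\lambda>0$,
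\begin{equation}
\big|\{h'\ge\lambda\}\big|\le\frac{\pi W^4}{2\lambda},\qquad
\big|\{|h|\ge\lambda\}\big|\le\frac{\pi W^4}{\lambda}.
\label{eq:weak}
\end{equation}
The first bound follows from $h'\ge0$ and
$\int_0^\infty h'd\omega\le\pi W^4/2$.
For the second, consider $g=h/(h+\lambda)$.
It is analytic with ${\rm Re}\,g\ge0$ for ${\rm Re}\,z>0$, it is real for real
$z$, and $zg\to W^4/\lambda$ as $z\to+\infty$.
By Herglotz's theorem it has the form (\ref{eq:h}) with total weight
$W^4/\lambda$.
Hence $\int_0^\infty{\rm Re}\,g\,d\omega\le\pi W^4/2\lambda$.
Since ${\rm Re}\,g\ge1/2$ wherever $|h|\ge\lambda$, the bound follows.
This is the standard weak-type estimate for the Hilbert transform
\cite{Loomis}.
Similar compositions give bandwidth limits for passive devices \cite{BLG}.

\noindent
(vi) Pointwise bounds:
For a classical Gibbs state at temperature $T$, with thermal white noise, we
can say more.
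We use the inner product $(\psi,\phi)=\langle\psi^*\phi\rangle/NmT$.
Let $\psi_n$ be the component of $\psi$ that is a Hermite polynomial of degree
$n$ in the momenta \cite{Risken}.
The generator $L$ of the undriven dynamics has two parts.
The Liouville part is antisymmetric, also when there are hard cores.
The part due to the environment multiplies $\psi_n$ by $-n\gamma$.
Therefore
\begin{equation}
[\psi]^2\equiv{\rm Re}\,(\psi,(z-L)\psi)
={\rm Re}\,z\,\|\psi\|^2+\gamma\sum_nn\|\psi_n\|^2
\label{eq:norm}
\end{equation}
defines a norm $[\psi]$ for ${\rm Re}\,z>0$.

The function $G=LF=\sum_j\nabla_jF\cdot\bm p_j/m$ has degree one, and
$\|G\|^2=W^4$.
The Kubo formula gives $h=(G,\psi)$ with $\psi=(z-L)^{-1}G$.
Thus $h'=[\psi]^2\ge\gamma\|\psi_1\|^2$ and $|h|\le W^2\|\psi_1\|$, so that
\begin{equation}
\gamma|h|^2\le W^4h'.
\label{eq:disk}
\end{equation}
This may be regarded as an equilibrium case of the fluctuation-response
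inequality of Ref.~\cite{Dechant}.
It confines $h$ to the disk whose center and radius are both $W^4/2\gamma$.
The extreme values of Eq.~(\ref{eq:r}) on this disk give
\begin{equation}
-\frac{\gamma W^4}{\omega^2}\le r(\omega)\le\frac{W^4}{\gamma}.
\label{eq:two}
\end{equation}

For smooth forces we can also make the upper bound decay.
Direct differentiation gives $LG=-\gamma G+J+Q$, where
\begin{align*}
J&=\frac1m\sum_j\big(T\nabla_j^2F-\nabla_j\Psi\cdot\nabla_jF\big),\\
Q&=\frac1{m^2}\sum_{j,a,b}\partial_{ja}\partial_{jb}F\,
(p_{ja}p_{jb}-mT\delta_{ab}),
\end{align*}
and $a,b$ are Cartesian indices.
The functions $J$, $LJ$ and $Q$ have degrees $0$, $1$ and $2$, respectively.
We put
\begin{align}
A&=\|Q\|^2=\frac{2T}{Nm^3}\Big\langle\sum_{j,a,b}
[\partial_a\partial_b\partial_xU(\bm q_j)]^2\Big\rangle,\nonumber\\
C&=\|LJ\|^2=\frac1{Nm^2}\Big\langle\sum_j|\nabla_jJ|^2\Big\rangle .
\label{eq:AC}
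\end{align}
For short-range forces, both are static averages per particle of local
quantities.
By ``smooth forces'' we mean that the derivatives above exist and that these
averages are finite.

Since $(z-L)(G+J/z)=(z+\gamma)G-Q-LJ/z$, we have
\begin{equation*}
(z+\gamma)\psi=G+J/z+\phi,\quad \phi=(z-L)^{-1}(Q+LJ/z).
\end{equation*}
Equation (\ref{eq:norm}) and the Schwarz inequality give
\begin{equation*}
[\phi]^2\le\sqrt A\,\|\phi_2\|+\frac{\sqrt C}{|z|}\|\phi_1\|\le[\phi]\,R,
\end{equation*}
where $R^2=A/2\gamma+C/\gamma|z|^2$.
As ${\rm Re}\,z\to0$, $[G+J/z]$ tends to $\sqrt\gamma\,W^2$.
The triangle inequality then yields
$\sqrt{h'}\le(\sqrt\gamma\,W^2+R)/\omega$.
By Eqs.~(\ref{eq:r}) and (\ref{eq:disk}),
$r\le h'+2W^2\sqrt{\gamma h'}/\omega$.
Combining these and using $4\sqrt\gamma\,W^2R\le4\gamma W^4+R^2$, we find
\begin{equation}
r(\omega)\le\frac{7\gamma W^4}{\omega^2}+\frac{A}{\gamma\omega^2}
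+\frac{2C}{\gamma\omega^4}.
\label{eq:decay}
\end{equation}
Equations (\ref{eq:h}), (\ref{eq:real}), (\ref{eq:two}) and (\ref{eq:decay})
keep their form when averaged over pinning configurations.

{\em Main result.---}
We label the solid by s and the liquid by l.
The proofs use only that the two systems have the same $\gamma$.
Let
\begin{equation}
\Delta=\Omega_{\rm s}^2-\Omega_{\rm l}^2 .
\end{equation}
We take $\Delta>0$.
For $\Delta<0$, all statements hold with the two phases exchanged.
By Eq.~(\ref{eq:real}),
\begin{equation}
\Xi'_{\rm s}-\Xi'_{\rm l}
=\frac{2\gamma\Delta+r_{\rm s}-r_{\rm l}}{(\gamma^2+\omega^2)^2}.
\label{eq:diff}
\end{equation}
Let $E$ be the set of {\em exceptional} frequencies, at which
$\Xi'_{\rm s}\le\Xi'_{\rm l}$.
Define two frequency scales,
\begin{equation}
B=\frac{\pi W_{\rm l}^4}{4\gamma\Delta},\qquad
\kappa=\frac{W_{\rm s}^2+W_{\rm l}^2}{\sqrt\Delta}.
\end{equation}

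Fix $0<\epsilon<1$ and put $\omega_1=\gamma+\kappa\sqrt{\pi/\epsilon}$.
Suppose that $\omega\in E$ and $\omega>\omega_1$.
Since $\omega>\gamma$ and $h'\ge0$ in both phases, Eqs.~(\ref{eq:r}) and
(\ref{eq:diff}) imply
\begin{equation*}
2\gamma\Delta\le h'_{\rm l}
+\frac{2\gamma}{\omega_1}\big(|h_{\rm s}|+|h_{\rm l}|\big).
\end{equation*}
Hence either $h'_{\rm l}\ge2\gamma\Delta(1-\epsilon)$, or
$|h_{\rm s}|+|h_{\rm l}|\ge\epsilon\Delta\omega_1$.
By (v), the first alternative occupies a bandwidth of at most
$B/(1-\epsilon)$.
For the second, split the threshold $\epsilon\Delta\omega_1$ between the two
phases in the ratio $W_{\rm s}^2:W_{\rm l}^2$.
By (v), its bandwidth is at most
$\pi\kappa^2/\epsilon\omega_1\le\kappa\sqrt{\pi/\epsilon}$.
Adding the interval $(0,\omega_1]$, we arrive at the main result.

\noindent
{\bf (A)} {\em For quantum or classical particles obeying
Eq.~(\ref{eq:motion}) in passive stationary states with $\Delta>0$, the liquid
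is more rigid than the solid at every frequency outside a set $E$ with}
\begin{equation}
|E|\le\frac{B}{1-\epsilon}+\gamma+2\kappa\sqrt{\frac\pi\epsilon}
\qquad(0<\epsilon<1).
\label{eq:main}
\end{equation}
The interaction, the temperature and the system size enter only through the
one-particle averages (\ref{eq:Omega}) and (\ref{eq:W}).
The proof also measures the size of the effect.
With $\Delta$ replaced by $\Delta/2$ in $B$ and $\kappa$,
Eq.~(\ref{eq:main}) bounds the set on which $\Xi'_{\rm s}-\Xi'_{\rm l}$ fails
to exceed $\gamma\Delta/(\gamma^2+\omega^2)^2$.

For classical Gibbs states we can locate $E$.
We insert in Eq.~(\ref{eq:diff}) the lower bound (\ref{eq:two}) for
$r_{\rm s}$.
For $r_{\rm l}$ we insert either the upper bound (\ref{eq:two}) or
Eq.~(\ref{eq:decay}).
In the latter case we use that $x>c+\sqrt{c'}$ implies $1>c/x+c'/x^2$ for
$c,c'\ge0$.
This gives the second result.

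\noindent
{\bf (B)} {\em For classical Gibbs states with $\Delta>0$, the liquid is more
rigid than the solid at every frequency $\omega>\omega_*$.
For smooth forces and any $\gamma>0$ one may take}
\begin{equation}
\omega_*^2=\frac{W_{\rm s}^4+7W_{\rm l}^4+A_{\rm l}/\gamma^2}{2\Delta}
+\frac1\gamma\sqrt{\frac{C_{\rm l}}{\Delta}} .
\label{eq:thr1}
\end{equation}
{\em If $2\gamma^2\Delta>W_{\rm l}^4$, then for any interaction, hard cores
included, one may take}
\begin{equation}
\omega_*^2=\frac{W_{\rm s}^4}{2\Delta-W_{\rm l}^4/\gamma^2}.
\label{eq:thr2}
\end{equation}
For smooth forces $r\to0$ in both phases, so that
$\omega^4(\Xi'_{\rm s}-\Xi'_{\rm l})\to2\gamma\Delta$ as $\omega\to\infty$.

{\em Example.---}
It remains to find the sign of $\Delta$.
This seems to require the structure of a dense liquid and of a crystal near an
impurity.
In the following classical models it does not.

We take particles with impenetrable cores of radius $a$ in a periodic box of
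volume $V$.
Their interaction outside the cores is arbitrary.
The forces are smooth in the above sense if, for instance, a smooth pair
potential diverges as an inverse power at contact.
We add $N_i\ge1$ impurities at positions $\bm y_k$, so that
$U(\bm q)=\sum_ku(\bm q-\bm y_k)$.
The potential $u$ is smooth, isotropic and not identically zero, and it
vanishes at distances $\ge a$.
An impurity thus touches at most one particle at a time.

The impurities are inserted independently, with their Boltzmann weights, into
an equilibrium configuration of the pure material, and are then held fixed.
This is a soft version of the procedure of HYS, who place the impurities of
their solid in its vacant spaces.
For every allowed configuration,
\begin{equation}
\int d\bm y\,e^{-\sum_ju(\bm q_j-\bm y)/T}=V-Nb,
\label{eq:free}
\end{equation}
where $b=\int(1-e^{-u/T})\,d\bm q$.
The right-hand side does not depend on the configuration, a fact familiar from
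scaled-particle theory \cite{RFL}.
The joint distribution of particles and impurities is therefore proportional
to $e^{-\Psi/T}$.
Two consequences follow, as in partly pinned fluids \cite{Krakoviack}.
For fixed impurities, the particles are in the pinned Gibbs state, so (A) and
(B) apply.
Averaged over impurities, they have exactly the structure of the pure liquid or
solid.

{\em Results.---}
We evaluate Eqs.~(\ref{eq:Omega}) and (\ref{eq:W}) by integrating over the
impurity positions first.
Within the range of particle $j$, an impurity has the probability density
$e^{-u(\bm q_j-\bm y)/T}/(V-Nb)$.
With $n=N_i/(V-Nb)$, we obtain
\begin{equation}
\Omega^2=nc_1,\qquad W^4=nc_2+(1-N_i^{-1})\,n^2c_1^2 .
\label{eq:exact}
\end{equation}
The last term comes from pairs of distinct impurities, and
\begin{align*}
c_1&=\frac1m\int e^{-u/T}\partial_x^2u\,d\bm q
=\frac1{mT}\int e^{-u/T}(\partial_xu)^2d\bm q>0,\\
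c_2&=\frac1{m^2}\int e^{-u/T}|\nabla\partial_xu|^2d\bm q .
\end{align*}
These formulas are exact at every particle density and every impurity density.

Now compare a liquid and a solid with the same $N$, $N_i$ and $T$, and with
volumes $V_{\rm l}$ and $V_{\rm s}$.
Equation (\ref{eq:exact}) gives
\begin{equation}
\frac{\Omega_{\rm s}^2}{\Omega_{\rm l}^2}
=\frac{V_{\rm l}-Nb}{V_{\rm s}-Nb}.
\label{eq:ratio}
\end{equation}
Thus $\Delta$ has the sign of $V_{\rm l}-V_{\rm s}$, and (B) yields the
following criterion.

\noindent
{\bf (C)} {\em In these models, with smooth forces, the liquid is more rigid at
all sufficiently high frequencies if $V_{\rm s}<V_{\rm l}$.
The solid is more rigid at all sufficiently high frequencies if
$V_{\rm s}>V_{\rm l}$.}

For pure hard cores the same conclusions hold outside the set $E$ of (A).
The bound on $|E|$ stays finite for dilute impurities, because $\Delta$ and
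$W^4$ then vanish in the same proportion.

Suppose that a material expands on freezing and that its solid is more rigid at
low frequencies.
The theorem of HYS gives a region in which the liquid is more rigid, and (C)
shows that this region is bounded.
The two spectra then cross at least twice.

The model simulated by HYS has nearly hard impurities, and its environment is a
gas of $N_p$ point particles of mass $m_p$.
Its friction depends on the phase, so it needs a separate argument.
We treat its hard-core limit at finite $N$, in canonical equilibrium and with
no thermostat acting on the gas.
In both phases the impurities are placed uniformly in the vacant space.
Equation (\ref{eq:free}) holds with $b=4\pi a^3/3$, both for the impurities and
for the gas.

The response function is $\Phi(t)=\langle P(t)P(0)\rangle/NmT$, and hence
\begin{equation*}
1-\Phi(t)=\frac{\langle[P(t)-P(0)]^2\rangle}{2NmT}.
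\end{equation*}
Only single collisions matter as $t\to0$, as in the known short-time exactness
of Enskog theory \cite{LPS}.
To see this, label a phase point by its next collision $\zeta$ and the time
$\tau$ remaining until it.
The equilibrium measure becomes $d\tau\,d\varrho(\zeta)$, where $\varrho$ is
the collision flux \cite{CFS}.
Then $\langle[P(t)-P(0)]^2\rangle/t$ is the $\varrho$ integral of an average
over $0<\tau<t$.
Once $t$ is shorter than the free flights before and after $\zeta$, this average
equals the squared change of $P$ at $\zeta$.
It never exceeds $8Nm$ times the total kinetic energy, which is
$\varrho$-integrable.
Dominated convergence therefore applies.

Collisions between spheres conserve $P$.
For a sphere and a point particle, the flux per solid angle of the contact
normal $\hat{\bm n}$ is $a^2v\,\theta(v)/(V-Nb)$.
Here the normal relative velocity $v$ is Gaussian with variance $T/\mu$.
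The reduced mass $\mu$ is $m$ for an impurity and $\mu_p=mm_p/(m+m_p)$ for a
gas particle.
The change of $P$ is $2\mu v\hat n_x$ in magnitude.
Using $\int\hat n_x^2\,d\hat{\bm n}=4\pi/3$ and
$\langle v^3\theta(v)\rangle=2(T/\mu)^{3/2}/\sqrt{2\pi}$, we get
$1-\Phi(t)=\Gamma|t|+o(t)$ with
\begin{equation}
\Gamma=\frac{8a^2\sqrt{2\pi T}}{3m}\,
\frac{N_i\sqrt m+N_p\sqrt{\mu_p}}{V-Nb}.
\label{eq:Gamma}
\end{equation}

Let $w(\Lambda)=\int_{|\omega|>\Lambda}\Xi'd\omega/\pi$ be the weight above
$\Lambda$.
The function $\Phi$ is the characteristic function of the symmetric probability
measure $\Xi'd\omega/\pi$.
Pitman's theorem \cite{Pitman} states that, for such a measure,
$1-\Phi(t)\sim\Gamma|t|$ as $t\to0$ is equivalent to
$w(\Lambda)\sim2\Gamma/\pi\Lambda$ as $\Lambda\to\infty$.
Taking differences of $w$, we obtain the following result.

\noindent
{\bf (D)} {\em For this hard-sphere model, with the same $N$, $N_i$, $N_p$ and
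$T$ in both phases, and for every fixed $\eta>1$,}
\begin{equation}
\lim_{\Lambda\to\infty}
\frac{\int_\Lambda^{\eta\Lambda}\Xi'_{\rm s}\,d\omega}
{\int_\Lambda^{\eta\Lambda}\Xi'_{\rm l}\,d\omega}
=\frac{V_{\rm l}-Nb}{V_{\rm s}-Nb}.
\label{eq:hard}
\end{equation}
The denser solid thus dissipates more, by a finite factor, in every sufficiently
high window of fixed relative width.
For the parameters of HYS ($a=1$, $N=320$, $V_{\rm l}=6000$,
$V_{\rm s}=2160$) the factor is $5.69$.
For the coexisting volume fractions $0.494$ and $0.545$ it is $1.23$.

{\em Physics.---}
Exceptional frequencies arise from internal resonances, which the force can
excite because the pinning is not uniform.
A harmonic model shows this, and it also shows that our bounds are sharp.
Take a classical dimer with displacements $x_1,x_2$ and energy
\begin{equation*}
\frac m2\big[(\alpha+\beta)x_1^2+(\alpha-\beta)x_2^2\big]
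+\frac{m\nu^2}{4}(x_1-x_2)^2 .
\end{equation*}
The first term is the pinning potential, so $\Omega^2=\alpha$ and
$W^4=\alpha^2+\beta^2$.
The dimer is stable for $\alpha>0$ and large $\nu$.
In the coordinates $(x_1\pm x_2)/2$ we find
\begin{equation*}
h=z\begin{pmatrix}\alpha&\beta\end{pmatrix}
\begin{pmatrix}z/D+\alpha&\beta\\ \beta&z/D+\alpha+\nu^2\end{pmatrix}^{-1}
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
\end{equation*}
As $\nu\to\infty$ at fixed $\omega-\nu$, this gives
\begin{equation}
r\to\frac{\beta^2\gamma}{\gamma^2+4(\omega-\nu)^2}.
\label{eq:res}
\end{equation}

Let such dimers be system l.
For system s, take dimers with curvature $\alpha+\Delta$ and $\beta=0$, whose
$r$ vanishes in the same limit.
If $\beta^2>2\gamma^2\Delta$, then $\omega=\nu$ is exceptional for arbitrarily
large $\nu$.
Since $\beta^2/W_{\rm l}^4\to1$ as $\alpha\to0$, the condition
$2\gamma^2\Delta>W_{\rm l}^4$ in (B) has the best possible constant.
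For weaker damping, no threshold can be independent of the interaction.
This is why (A) bounds a bandwidth.

Next, spread the $\nu$ of many dimers uniformly over a high band of width
$(1-\epsilon)\pi\beta^2/4\gamma\Delta$.
We average Eq.~(\ref{eq:res}) over the band and let $\gamma\to0$.
Then $r_{\rm l}/2\gamma\Delta\to1/(1-\epsilon)>1$ on all but a vanishing
fraction of the band.
For small $\epsilon$ and $\alpha$, the ratio $|E|/B$ thus comes arbitrarily
close to $1$ or exceeds it.
On the other hand, Eq.~(\ref{eq:main}) gives $|E|\le[1+o(1)]B$ as $\gamma\to0$.
Hence {\em the leading term of (A), including the constant $\pi/4$, is optimal}
among pairs of systems obeying Eq.~(\ref{eq:motion}).

The threshold (\ref{eq:thr2}) is attained as well.
A harmonically pinned particle has $W=\Omega$ and
$\Xi'=\gamma\omega^2/[(\omega^2-\Omega^2)^2+\gamma^2\omega^2]$.
This crosses the spectrum of a free particle at exactly
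$\omega=\Omega/\sqrt2$, as Eq.~(\ref{eq:thr2}) predicts.

Finally, we ask where the solid regains the weight that it lacks at low
frequencies.
For real $z=\Lambda>0$, Eq.~(\ref{eq:h}) gives $h\ge0$.
By (iii) and Eq.~(\ref{eq:dec}),
\begin{align}
\frac{w(\Lambda)}2
&\le\int_{-\infty}^\infty\frac{\omega^2\,\Xi'}{\Lambda^2+\omega^2}
\frac{d\omega}{\pi}
=1-\Lambda\hat\Xi(\Lambda)\nonumber\\
&\le\frac\gamma\Lambda+\frac{\Omega^2}{\Lambda^2}.
\label{eq:tail}
\end{align}
This argument does not need Ohmic friction.
For any environment coupled through a smooth potential, we may include that
potential in $U$ and set $\gamma=0$.
Equation (\ref{eq:dec}) and the positivity of $h$ are unchanged.

Suppose that the weight of the solid in $|\omega|\le\omega_0$ is smaller than
that of the liquid by $d>0$.
By (iii), its excess in $\omega_0<|\omega|\le\Lambda$ is at least
$d-w_{\rm s}(\Lambda)$.
Equation (\ref{eq:tail}) then gives a quantitative form of the theorem of HYS.

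\noindent
{\bf (E)} {\em The solid has an excess weight of at least $d/2$ in the range}
\begin{equation}
\omega_0<|\omega|\le\frac{4\gamma}{d}+\frac{2\Omega_{\rm s}}{\sqrt d}.
\end{equation}
In our example, $\Omega_{\rm s}\propto\sqrt{N_i}$ by Eq.~(\ref{eq:exact}).
At given $d$ and weak damping, the upper end of this range therefore falls as
the square root of the impurity density.
This agrees in direction with the shift of the peak that HYS found
numerically.

{\em Discussions.---}
Real environments are Ohmic only over a finite range.
If $\gamma$ is replaced by a memory kernel $\gamma(z)$ common to both phases,
Eq.~(\ref{eq:dec}) holds with $D=1/[z+\gamma(z)]$.
Writing $D=D'+iD''$, we have
\begin{equation*}
\Xi'_{\rm s}-\Xi'_{\rm l}=\frac{2\Delta D'D''}{\omega}
-\frac{{\rm Re}[D^2(h_{\rm s}-h_{\rm l})]}{\omega^2}.
\end{equation*}
Consider any range in which $2\Delta\,\omega D'D''/|D|^2\ge\lambda>0$.
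By (v), the exceptional frequencies in that range have a bandwidth of at most
$\pi(W_{\rm s}^2+W_{\rm l}^2)^2/\lambda$.

Some limitations should be kept in mind.
Results (A)--(C) assume that the friction does not change on freezing, which
the existence theorem of HYS does not need.
Result (D) allows such a change, but it concerns frequency windows at fixed
$N$, and we have not estimated where its limit sets in.
The volume criterion (C) is classical.
For a quantum system, such as a pinned Wigner crystal, (A) still applies, but
the sign of $\Delta$ has to be found from Eq.~(\ref{eq:Omega}).
This requires only the mean particle density near the pinning centers.

\end{document}
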